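\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qh}{\widehat{\mathbb{Q}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ins}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\PSL}{\operatorname{PSL}_2(\mathbb{Z})}
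\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Obstructions and Collatz-type dynamics]{Thurston obstructions and Collatz-type dynamics on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-term behavior of the pull-back operation on Jordan curves for all obstructed Thurston maps with four postcritical points and a hyperbolic orbifold. After logarithmically many steps every curve has bounded intersection number with the obstruction, so there is a global curve attractor that is finite up to Dehn twists. On this attractor the amount of twisting evolves by a Collatz-type map of the integers whose multiplier is the eigenvalue of the obstruction.

We also prove the converse: every Collatz-type map with a constant positive multiplier arises from a Thurston map with four postcritical points, which is realized by a rational map precisely if the multiplier is less than $1$. In particular, we obtain an explicit Thurston map for which the existence of a finite curve attractor would imply Mahler's conjecture on the powers of $3/2$.
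\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $f\colon S^2\to S^2$ be a \emph{Thurston map}, that is, an orientation-preserving branched covering of degree at least $2$ whose postcritical set $P_f$ is finite. The components of the preimage of a Jordan curve $\gamma\subset S^2\setminus P_f$ are called the \emph{pullbacks} of $\gamma$. We consider curves up to isotopy rel.\ $P_f$ and ask what happens when pullbacks are taken repeatedly.

Throughout, $\#P_f=4$. A curve is \emph{essential} if it has two postcritical points on each side, and \emph{peripheral} otherwise. The essential pullbacks of a curve are all isotopic to each other. An essential curve $\alpha$ is an \emph{obstruction} if its essential pullbacks $\widetilde\alpha$ are isotopic to $\alpha$ and
\[
\lambda_f(\alpha)\coloneqq\sum_{\widetilde\alpha}\frac1{\deg(f\colon\widetilde\alpha\to\alpha)}\ge1 .
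\]
By Thurston's theorem \cite{DH}, a map $f$ with a hyperbolic orbifold is realized by a rational map if and only if it has no obstruction.

One says that $f$ has a \emph{finite global curve attractor} if some finite set of isotopy classes contains all sufficiently deep pullbacks of each curve. Pilgrim conjectured that every rational Thurston map other than a flexible Latt\`es map has one; see the survey \cite{Pi}. For polynomials this was proved in \cite{BLMW}. For four postcritical points it was verified in special cases by Kelsey and Lodge \cite{KL}, by Bonk, Hlushchanka, and Iseli \cite{BHI}, and by others, and in general by Bartholdi, Dudko, and Pilgrim \cite{BDP}.

For obstructed maps the picture has consisted mostly of examples. They can have infinitely many invariant curves \cite{KPS}, \emph{wandering} curves, whose successive essential pullbacks never repeat or terminate \cite{Pi}, or a finite attractor \cite{Origami}. The global dynamics is known for certain quadratic maps \cite{Origami} and for the $(2\times2)$-Latt\`es map with flaps glued in one direction \cite[Section 9.2]{BHI}. The general question is raised in the latter reference, and we answer it here. Our first result is that the only complexity which can survive is twisting about the obstruction.

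\begin{theorem}\label{thm:attractor}
Let $f$ be a Thurston map with $\#P_f=4$, a hyperbolic orbifold, and an obstruction $\alpha$. Then there is a constant $C$ with the following property. If $\gamma\subset S^2\setminus P_f$ is a Jordan curve and $n\ge C\log(2+\ins(\gamma,\alpha))$, then every pullback $\widetilde\gamma$ of $\gamma$ under $f^n$ satisfies $\ins(\widetilde\gamma,\alpha)\le C$.

In particular, $f$ has a global curve attractor that is finite up to Dehn twists about $\alpha$.
\end{theorem}

Here $\ins$ denotes the geometric intersection number. The hypothesis on the orbifold cannot be dropped, because a flexible Latt\`es map fixes every curve.

\subsection{Collatz-type maps}
It remains to understand the twisting. Essential curves are labeled by slopes $x\in\Qh=\Q\cup\{\infty\}$. We normalize so that $\alpha$ has slope $\infty$ and the Dehn twist about $\alpha$ acts by $x\mapsto x+2$. As in \cite{BHI}, the symbol $\odot$ stands for the peripheral curves, and the pull-back operation is encoded by the \emph{slope map} $\mu_f$ on $\Qh\cup\{\odot\}$.

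\begin{definition}\label{def:collatz}
Let $\lambda>0$ be rational. A map $F\colon\dom F\to\Z$ with $\dom F\subset\Z$ is a \emph{Collatz-type map with multiplier $\lambda$} if there is a \emph{period} $N\in\N$ with $\lambda N\in\N$ such that $\dom F+N=\dom F$ and
\[
F(k+N)=F(k)+\lambda N\quad\text{for } k\in\dom F .
\]
\end{definition}

So $F(k)=\lambda k+c(k)$, where $c(k)$ depends only on $k$ modulo $N$, and an orbit terminates when it enters a forbidden residue class. In contrast to the $3k+1$ map, the multiplier is the same on all residue classes. The next two theorems say that these are exactly the dynamical systems that occur.

\begin{theorem}\label{thm:collatz}
Let $f$ and $\alpha$ be as in Theorem~\ref{thm:attractor}. Then there are $L\in\N$ and a Collatz-type map $F$ with multiplier $\lambda_f(\alpha)$ such that $\mu_f(k/L)=F(k)/L$ for $k\in\dom F$, and every orbit of $\mu_f$ either reaches $\{\infty,\odot\}$ or eventually stays in $\frac1L\dom F$.
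\end{theorem}

\begin{theorem}\label{thm:universal}
Let $F$ be any Collatz-type map, with multiplier $\lambda>0$. Then there is a Thurston map $f$ with $\#P_f=4$ and a hyperbolic orbifold such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the curve $\alpha$ of slope $\infty$ is invariant and $\lambda_f(\alpha)=\lambda$;
\item $\mu_f(2k)=2F(k)$ for $k\in\dom F$, and $\mu_f(2k)=\odot$ for $k\in\Z\setminus\dom F$;
\item every orbit of $\mu_f$ reaches $2\Z\cup\{\infty,\odot\}$.
\end{enumerate}
The map $f$ is realized by a rational map if and only if $\lambda<1$.
\end{theorem}

The attractor problem for obstructed maps therefore contains problems of number theory. Mahler \cite{Ma} called $\xi>0$ a \emph{$Z$-number} if the fractional part of $\xi(3/2)^n$ is less than $1/2$ for all $n\ge0$. The conjecture that there are no $Z$-numbers is, to our knowledge, still open.

\begin{cor}\label{cor:mahler}
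There is an explicit obstructed Thurston map of degree $384$ with four postcritical points and a hyperbolic orbifold that has a finite global curve attractor if and only if the orbit of every non-zero integer under $k\mapsto\lceil 3k/2\rceil$ meets $3+4\Z$. If this is the case, then there are no $Z$-numbers.
\end{cor}

Pilgrim asks at the end of \cite{Pi} whether a Thurston map with trivial centralizer in the mapping class group can have infinitely many periodic curves, or wandering curves. For four postcritical points the two questions have opposite answers.

\begin{cor}\label{cor:pilgrim}
A Thurston map with four postcritical points, a hyperbolic orbifold, and trivial centralizer has only finitely many periodic curves. Such a map can have wandering curves.
\end{cor}

\subsection{Methods}
The proof of Theorem~\ref{thm:attractor} follows the scheme of \cite{BDP}. The use of tight sequences, the choice of one with the largest number of long cusp excursions, and the pairing of consecutive cusps are all due to Bartholdi, Dudko, and Pilgrim. Their argument is based at the fixed point of Thurston's pullback map, which does not exist in our situation. We base it at the cusp of the obstruction and express it in terms of continued fractions and intersection numbers. We do not need their theorem, except for the realized case of Corollary~\ref{cor:pilgrim}.

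Theorem~\ref{thm:universal} relies on a surgery that we call \emph{stacking}. Like the blow-up operation of \cite{PT,BHI}, it consists of cutting along arcs and regluing. Its main feature is that the amounts of twisting produced by the pieces add up.

All our arguments are specific to four postcritical points. They do not decide Pilgrim's conjecture for larger postcritical sets.

\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:sigma} we derive an inequality for intersection numbers from Thurston's pullback map. Theorem~\ref{thm:attractor} is proved in Section~\ref{sec:attractor}, Theorem~\ref{thm:collatz} in Section~\ref{sec:twist}, and Theorem~\ref{thm:universal} in Section~\ref{sec:stack}. Section~\ref{sec:further} contains the proofs of the corollaries and some further remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves on the pillow}\label{subsec:pillow}
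The \emph{pillow} $\PP$ is the sphere obtained from the annulus $(\R/2\Z)\times[0,1]$ by the identifications $(s,0)\sim(-s,0)$ and $(s,1)\sim(-s,1)$. Its set of vertices $V$ consists of
\[
A=(0,0),\quad B=(1,0),\quad C=(1,1),\quad D=(0,1).
\]
Let $a$ be the bottom edge, $c$ the top edge, and $\alpha=\gamma_\infty$ the horizontal curve at height $1/2$. For $x=p/q\in\Q$ in lowest terms with $q\ge1$, the $2q$ segments
\begin{equation}\label{eq:segments}
[(s,0),(s+x,1)],\qquad s\in\tfrac1q\big(\Z+\tfrac12\big)\bmod 2,
\end{equation}
form an essential Jordan curve $\gamma_x\subset\PP\setminus V$. We call $x$ its \emph{slope}; this is the reciprocal of the label used in \cite{BHI}. Write $\infty=1/0$ and
\[
\pr{p/q}{p'/q'}\coloneqq|pq'-p'q|,\qquad q(x)\coloneqq\pr x\infty,\qquad q(\odot)\coloneqq0 .
\]
Every essential curve is isotopic to exactly one $\gamma_x$, and $\ins(\gamma_x,\gamma_y)=2\pr xy$; see \cite[Section 2.6]{BHI}. The pairing is invariant under $\PSL$.

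\subsection{Admissible maps}
An orientation-preserving branched covering $g\colon\PP\to\PP$, possibly of degree $1$, is \emph{admissible} if $V$ contains $g(V)$ and all critical values of $g$. For $x\in\Qh$ let $\mu_g(x)$ be the slope of the essential pullbacks of $\gamma_x$, and let $\delta_g(x)$ be the sum of the reciprocals of their degrees. If there are no essential pullbacks, then $\mu_g(x)=\odot$ and $\delta_g(x)=0$. Pullbacks of peripheral curves are peripheral, so we put $\mu_g(\odot)=\odot$ and $\delta_g(\odot)=0$. Then
\begin{equation}\label{eq:compose}
\mu_{g\circ h}=\mu_h\circ\mu_g,\qquad \delta_{g\circ h}(x)=\delta_g(x)\,\delta_h(\mu_g(x)).
\end{equation}
The function $\delta_g$ takes finitely many values, and its positive values are at least $1/\deg g$.

Up to conjugacy, a Thurston map with four postcritical points is an admissible map with $P_f=V$. If it has an obstruction, we may assume that this is $\alpha$.

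\subsection{Continued fractions}
Write $x\in\Q$ as $[a_0;a_1,\dots,a_r]$, with $a_r\ge2$ if $r\ge1$, and put $r(x)\coloneqq r$. We call $a_1,\dots,a_r$ the \emph{partial quotients} of $x$; the integer part $a_0$ is not counted. Let $c_k=p_k/q_k$ be the convergents and $c_{-1}=\infty$. The following facts are classical; see \cite[Chapter X]{HW}.
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item\label{C1} $q_{k+2}\ge2q_k$, and $q(x)\le2^ra_1\cdots a_r$.
\item\label{C2} If $u,v\in\Z$ and $1\le v<q_k$, then $|vx-u|\ge1/(2q_k)$.
\item\label{C3} If $y\in\Q\setminus\{x\}$ and $t\coloneqq1/(q(y)^2|x-y|)>2$, then $y=c_k$ for some $0\le k<r$, and $a_{k+1}\le t\le a_{k+1}+2$.
\item\label{C4} For $-1\le l<m\le r$ the number $\pr{c_l}{c_m}$ depends only on $a_{l+2},\dots,a_m$ and is at least their product.
\end{enumerate}

\subsection{Heights in the hyperbolic plane}
Let $\HH$ be the upper half-plane with the metric $|d\tau|/\im\tau$. For $x=p/q\in\Qh$ choose $M_x\in\PSL$ with $M_xx=\infty$. It is unique up to postcomposition with a translation. The \emph{height} of $\tau\in\HH$ at $x$ is
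\[
h_x(\tau)\coloneqq\log\im M_x\tau=\log\frac{\im\tau}{|q\tau-p|^2}.
\]
The function $h_x$ is $1$-Lipschitz, and $h_x+h_y\le-2\log\pr xy$ for $x\ne y$. Hence
\begin{equation}\label{eq:dist}
\dist(\tau,\tau')\ge h_x(\tau)+h_y(\tau')+2\log\pr xy\qquad(x\ne y).
\end{equation}
We need two more facts, which are immediate after moving $x$ to $\infty$.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} If $x\neq y$ and $|h_x(\tau)|,|h_y(\tau)|\le b$, then $\pr xy\le e^b$ and $|M_x\tau-M_xy|\le e^b$.
\item\label{H2} If $|h_x(\tau)|,|h_x(\tau')|\le b$, then $\dist(\tau,\tau')=2\log(1+|M_x\tau-M_x\tau'|)+O(1)$, with an error bounded in terms of $b$.
\end{enumerate}
For $u,v\in\Qh\setminus\{y\}$ we define the \emph{twisting} of $u$ and $v$ about $y$ as
\[
\tw_y(u,v)\coloneqq|M_yu-M_yv|=\frac{\pr uv}{\pr uy\pr vy}.
\]

\section{Thurston's pullback map}\label{sec:sigma}

In this section $f\colon\PP\to\PP$ is a Thurston map of degree $d$ with $P_f=V$ and a hyperbolic orbifold. We write $\mu=\mu_f$, $\delta=\delta_f$, and $\ell=d!$.

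The Teichm\"uller space of $(\PP,V)$ can be identified with $\HH$, and the pure mapping class group with the congruence subgroup $\Gamma(2)\subset\PSL$, so that this group acts on both $\HH$ and the set of slopes by M\"obius transformations. The Dehn twist about $\gamma_x$ becomes $T_x(\tau)=M_x^{-1}(M_x\tau+2)$. We use the following standard facts; see \cite{DH} for (ii) and \cite{KPS} for the others.

\begin{prop}\label{prop:standard}
The pure mapping classes that lift under $f$ to pure mapping classes form a subgroup $H\subset\Gamma(2)$ of finite index, and lifting defines a homomorphism $\phi\colon H\to\Gamma(2)$. Pulling back complex structures defines a holomorphic map $\sigma\colon\HH\to\HH$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sigma\circ g=\phi(g)\circ\sigma$, $\mu\circ g=\phi(g)\circ\mu$, and $\delta\circ g=\delta$ for $g\in H$;
\item $\sigma$ is not an automorphism, so $\|D\sigma\|<1$ everywhere in the hyperbolic metric;
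\item $T_x^\ell\in H$ and $\phi(T_x^\ell)=T_{\mu(x)}^{\ell\delta(x)}$ for $x\in\Qh$. This is the identity if $\delta(x)=0$.
\end{enumerate}
\end{prop}

Part (iii) determines the behavior of $\sigma$ at the cusps.

\begin{lemma}\label{lem:cusp}
If $\delta(x)>0$, then
\begin{equation}\label{eq:julia}
h_{\mu(x)}(\sigma(\tau))\ge h_x(\tau)+\log\delta(x)\quad\text{for all }\tau\in\HH.
\end{equation}
Furthermore, suppose that $|h_x(\tau)|,|h_x(\tau')|\le b$. Then, with errors bounded in terms of $f$ and $b$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\delta(x)=0$, then $\dist(\sigma(\tau),\sigma(\tau'))=O(1)$;
\item if $\delta(x)>0$, then $h_{\mu(x)}(\sigma(\tau))=O(1)$ and
\[
|M_{\mu(x)}\sigma(\tau)-M_{\mu(x)}\sigma(\tau')|=\delta(x)\,|M_x\tau-M_x\tau'|+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under $H$, which has finitely many orbits in $\Qh$. So we may fix $x$. Put $\zeta=M_x\tau$ and $w=e^{\pi i\zeta/\ell}\in\D\setminus\{0\}$. The condition $|h_x(\tau)|\le b$ confines $w$ to a compact subset of the unit disk $\D$ that avoids $0$.

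If $\delta(x)=0$, then $\sigma$ is a continuous function of $w$, and (i) follows.

If $\delta\coloneqq\delta(x)>0$, then $s=M_{\mu(x)}\circ\sigma\circ M_x^{-1}$ satisfies $s(\zeta+2\ell)=s(\zeta)+2\ell\delta$. So $u(w)=e^{\pi i s(\zeta)/(\ell\delta)}$ is a holomorphic self-map of $\D\setminus\{0\}$ with winding number $1$, and it extends to $\D$ with a simple zero at $0$. The function $u(w)/w$ has no zeros, and its modulus is at most $1$ by the Schwarz lemma. Taking a logarithm, we obtain
\[
s(\zeta)=\delta\zeta+\psi(w)
\]
with $\psi$ holomorphic on $\D$ and $\im\psi\ge0$. This gives \eqref{eq:julia} and (ii).
\end{proof}

The next inequality is related to the half-space theorem of \cite{CFPP} and to the counting arguments of \cite{BHI}. What matters for us is the factor $\theta<1$.

\begin{prop}\label{prop:two}
There is $\theta\in(0,1)$ such that for distinct $x,y\in\Qh$ with $\delta(x),\delta(y)>0$ we have
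\[
\delta(x)\,\delta(y)\,\pr{\mu(x)}{\mu(y)}^2\le\theta^{1+r}\pr xy^2,\qquad\text{where } r=r(M_yx).
\]
\end{prop}

\begin{proof}
The set $\Theta=\{\tau\in\HH: h_z(\tau)\le3\text{ for all }z\in\Qh\}$ is invariant under $\PSL$ with compact quotient. So $\Theta/H$ is compact, and $\rho\coloneqq\max_\Theta\|D\sigma\|<1$ by Proposition~\ref{prop:standard}.

Let $x'=M_yx$, and let $1=q_0\le\dots\le q_r=\pr xy$ be the denominators of its convergents. Consider $\zeta_k=x'+i/q_k^2$ and $z=u/v\in\Qh$. Then
\[
e^{h_z(\zeta_k)}=\frac{q_k^{-2}}{(vx'-u)^2+v^2q_k^{-4}}\le4 .
\]
This is clear if $v=0$ or $v\ge q_k$, and it follows from \ref{C2} otherwise. Hence the vertical segment of length $1$ that starts upwards from $\zeta_k$ lies in $\Theta$. By \ref{C1} these segments are disjoint for even $k$. There are at least $(r+1)/2$ of them, and they lie on the segment from $x'+ei$ to $\zeta_r$, which has length $1+2\log\pr xy$.

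Applying $M_y^{-1}$, we get a segment with endpoints $\tau,\tau'$ such that $h_y(\tau)=1$, $h_x(\tau')=0$, and
\[
\dist(\sigma(\tau),\sigma(\tau'))\le1+2\log\pr xy-(1-\rho)(r+1)/2 .
\]
If $\mu(x)=\mu(y)$, there is nothing to prove. Otherwise, by \eqref{eq:dist} and \eqref{eq:julia}, the left-hand side is at least $1+\log(\delta(x)\delta(y))+2\log\pr{\mu(x)}{\mu(y)}$. The statement follows with $\theta=e^{-(1-\rho)/2}$.
\end{proof}

In particular, $f$ has at most one obstruction up to isotopy.

\section{The global curve attractor}\label{sec:attractor}

We keep the notation of Section~\ref{sec:sigma} and now assume that $\alpha$ is an obstruction. Thus $\mu(\infty)=\infty$ and $\lambda\coloneqq\delta(\infty)\ge1$. Proposition~\ref{prop:two} with $y=\infty$ gives
\begin{equation}\label{eq:onestep}
q(\mu(x))^2\le d\,\theta^{1+r(x)}q(x)^2\qquad\text{for }x\in\Q .
\end{equation}
So slopes with long continued fractions get simpler at once. The difficulty lies in slopes with a few very large partial quotients, and we study these first.

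\subsection{Chains}
We consider sequences of slopes indexed by $j\in\N$ and suppress this index. The symbols $\to$, $\sim$, and $O(1)$ refer to $j\to\infty$, and finitely many $j$ may always be ignored.

\begin{definition}
Let $K\in\N$. Sequences of slopes $y_0=\infty,y_1,\dots,y_K,y_{K+1}=x$ form a \emph{chain ending at $x$} if the numbers $e_k\coloneqq\pr{y_k}{y_{k+1}}$, $0\le k\le K$, are positive and independent of $j$, and
\[
w_k\coloneqq\tw_{y_k}(y_{k-1},y_{k+1})\to\infty\quad\text{for }1\le k\le K .
\]
\end{definition}

\begin{lemma}\label{lem:chain}
For such a chain, $q(x)\sim e_0\cdots e_K\,w_1\cdots w_K$. Moreover, $x$ has $K$ partial quotients in distinct positions that are asymptotic to $w_1,\dots,w_K$.
\end{lemma}

\begin{proof}
Fix $l$ and put $Q_m=\pr{y_l}{y_m}$, so that $Q_l=0$ and $Q_{l+1}=e_l$. For $l<m\le K$, the triangle inequality for $\tw_{y_m}$, applied to $y_l,y_{m-1},y_{m+1}$, shows that
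\[
\Big|\frac{Q_{m+1}}{Q_me_m}-w_m\Big|\le\frac{Q_{m-1}}{Q_me_{m-1}} .
\]
By induction on $m$ the right-hand side is defined and tends to $0$, and
\[
\pr{y_l}{y_m}\sim e_l\cdots e_{m-1}\,w_{l+1}\cdots w_{m-1}\qquad(0\le l<m\le K+1).
\]
This contains the first statement. It also shows that $y_1,\dots,y_K$ are distinct rational numbers with
\[
\frac1{q(y_k)^2|x-y_k|}=\frac{\pr{y_0}{x}}{\pr{y_0}{y_k}\pr{y_k}{x}}\sim w_k .
\]
The second statement now follows from \ref{C3}.
\end{proof}

A chain survives the pull-back operation unless most of the complexity of $x$ is lost.

\begin{lemma}\label{lem:pullchain}
Suppose a chain ends at $x$, and $q(\mu(x))\ge\epsilon\,q(x)$ for some constant $\epsilon>0$. Then, along a subsequence, the numbers $\delta(y_k)$ are positive constants and the slopes $y_k'=\mu(y_k)$ form a chain with twisting numbers $w_k'\sim\delta(y_k)w_k$.
\end{lemma}

\begin{proof}
We may assume that each $\delta(y_k)$ is constant. For $0\le k\le K$ let $\tau_k$ be the point on the geodesic from $y_k$ to $y_{k+1}$ with $h_{y_k}(\tau_k)=0$. Then $h_{y_{k+1}}(\tau_k)=-2\log e_k$. By \ref{H1},
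\begin{equation}\label{eq:tw}
|M_{y_k}\tau_{k-1}-M_{y_k}\tau_k|=w_k+O(1)\qquad(1\le k\le K).
\end{equation}
Put $\tau_k'=\sigma(\tau_k)$. Since $\sigma$ is $1$-Lipschitz, \ref{H2} gives
\begin{equation}\label{eq:upper}
\dist(\tau'_{k-1},\tau'_k)\le2\log w_k+O(1).
\end{equation}
On the other hand, if $\tau$ has bounded height at $\infty$ and $\widetilde\tau$ has bounded height at $\mu(x)$, then by \eqref{eq:dist}, our hypothesis, and Lemma~\ref{lem:chain},
\begin{equation}\label{eq:lower}
\dist(\tau,\widetilde\tau)\ge\sum_{k=1}^K2\log w_k-O(1).
\end{equation}
As $\delta(\infty)$ and $\delta(x)$ are positive, this applies to $\tau_0'$ and $\tau_K'$ by Lemma~\ref{lem:cusp}~(ii).

If $\delta(y_k)=0$ for some $1\le k\le K$, then $\dist(\tau'_{k-1},\tau'_k)=O(1)$ by Lemma~\ref{lem:cusp}~(i). Together with \eqref{eq:upper} for the other indices, this contradicts \eqref{eq:lower}. So all $\delta(y_k)$ are positive, and $\tau_k'$ has bounded height at both $y_k'$ and $y_{k+1}'$.

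Suppose that $y_k'=y_{k+1}'$ along a subsequence. If $k=0$, then $\tau_1'$ has bounded height at $\infty$, and \eqref{eq:lower} for the pair $\tau_1',\tau_K'$ contradicts \eqref{eq:upper}. If $k=K$, we use the pair $\tau_0',\tau_{K-1}'$ in the same way. If $0<k<K$, then $\tau'_{k-1},\tau'_k,\tau'_{k+1}$ all have bounded height at $y_k'$. By Lemma~\ref{lem:cusp}~(ii), \eqref{eq:tw}, and \ref{H2},
\[
\dist(\tau'_{k-1},\tau'_{k+1})\le2\log(w_k+w_{k+1})+O(1).
\]
This again contradicts \eqref{eq:lower}, because $(w_k+w_{k+1})/(w_kw_{k+1})\to0$.

Hence $y_k'\ne y_{k+1}'$ for all $k$. By \ref{H1} the numbers $\pr{y_k'}{y_{k+1}'}$ are bounded, and so they are constant along a subsequence. Finally, \ref{H1}, Lemma~\ref{lem:cusp}~(ii), and \eqref{eq:tw} give $w_k'=\delta(y_k)w_k+O(1)$.
\end{proof}

\subsection{Ruling out tight sequences}
We call a sequence $x$ of rational slopes \emph{tight} if $q(x)\to\infty$ and, for each $n\in\N$, we have $q(\mu^n(x))\ge q(x)/2$ for all large $j$.

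\begin{prop}\label{prop:tight}
There are no tight sequences.
\end{prop}

\begin{proof}
Suppose there is one. By \eqref{eq:onestep} there is $R=R(f)$ such that every tight sequence satisfies $r(x)\le R$ for large $j$. So by \ref{C1} its largest partial quotient tends to $\infty$. Let $K\in\{1,\dots,R\}$ be maximal such that the $K$-th largest partial quotient of some tight sequence tends to $\infty$, and fix such a sequence $x$.

After passing to a subsequence, $r(x)$ is constant, the partial quotients in certain positions $i_1<\dots<i_K$ tend to $\infty$, and all others are constant. By \ref{C4} the convergents $y_k=c_{i_k-1}$ define a chain ending at $x$.

For each $n$ the ratio $q(\mu^n(x))/q(x)$ eventually lies between $1/2$ and $d^{n/2}$. So we can apply Lemma~\ref{lem:pullchain} repeatedly. Along a diagonal subsequence, the slopes $\mu^n(y_k)$ form a chain for every $n\ge0$, and the numbers
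\[
e_{k,n}\coloneqq\pr{\mu^n(y_k)}{\mu^n(y_{k+1})},\qquad t_{k,n}\coloneqq\prod_{m=0}^{n-1}\delta(\mu^m(y_k))
\]
are positive and do not depend on $j$ for large $j$. Put $E_n=e_{0,n}\cdots e_{K,n}$. By Lemmas~\ref{lem:chain} and~\ref{lem:pullchain},
\begin{equation}\label{eq:rho}
\frac12\le\rho_n\coloneqq\lim_{j\to\infty}\frac{q(\mu^n(x))}{q(x)}=\frac{E_n}{E_0}\,t_{1,n}\cdots t_{K,n}.
\end{equation}

Applying Proposition~\ref{prop:two} $n$ times, we see that $t_{k,n}t_{k+1,n}\le\theta^nE_0^2$ for $0\le k\le K$. If $K$ is even, we multiply these inequalities for $k=1,3,\dots,K-1$. If $K$ is odd, we multiply them for $k=0,2,\dots,K-1$ and use that $t_{0,n}=\lambda^n\ge1$. This is the step for which $\alpha$ must be an obstruction. In both cases $t_{1,n}\cdots t_{K,n}\to0$ as $n\to\infty$. So \eqref{eq:rho} forces $E_n\to\infty$, and the following claim gives a contradiction.

\begin{claim}
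The sequence $(E_n)$ has a bounded subsequence.
\end{claim}

Call $n$ \emph{good} if $\rho_m>\rho_n/2$ for all $m\ge n$. There are infinitely many good $n$: given $n'$, any $n\ge n'$ with $\rho_n<2\inf_{m\ge n'}\rho_m$ is good. For good $n$ the sequence $\mu^n(x)$ is tight, so its terms eventually have at most $R$ partial quotients. By Lemma~\ref{lem:chain}, $K$ of these tend to $\infty$ with $j$. By the same lemma and \ref{C1}, the product of the remaining ones is at least $2^{-R-1}E_n$ for large $j$.

Suppose that $E_{n_s}\to\infty$ for a sequence $(n_s)$ of good numbers. For each $s$ choose a term $z_s$ of the sequence $\mu^{n_s}(x)$ with $j$ so large that:
\begin{itemize}
\item $q(\mu^m(z_s))\ge q(z_s)/2$ for $m\le s$;
\item $z_s$ has at most $R$ partial quotients, of which $K$ are at least $s$, and the product of the others is at least $2^{-R-1}E_{n_s}$.
\end{itemize}
Then $(z_s)$ is a tight sequence whose $(K+1)$-st largest partial quotient tends to $\infty$. This contradicts the choice of $K$. The Claim, and with it the proposition, follows.
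\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
There is $n_0\in\N$ with the following property: if $q(x)\ge n_0$, then $q(\mu^n(x))<q(x)/2$ for some $1\le n\le n_0$. Indeed, counterexamples for $n_0=1,2,\dots$ would form a tight sequence.

So the orbit of any $x\in\Q$ enters the set $S=\{z:q(z)\le\sqrt d\,n_0\}$ within $n_0(1+\log_2q(x))$ steps. By \eqref{eq:onestep}, one step multiplies $q$ by at most $\sqrt d$. Hence an orbit that starts in $S$ returns to $S$ within $n_0$ steps, and it satisfies $q\le n_0d^{(n_0+1)/2}$ at all times. Since $\ins(\gamma_x,\alpha)=2q(x)$, the first statement follows. Slopes with bounded denominator fall into finitely many classes modulo $2$, which gives the second.
\end{proof}

\section{The dynamics on the attractor}\label{sec:twist}

We continue with the assumptions of Section~\ref{sec:attractor}. An orbit $x_n=\mu^n(x)$ is called \emph{persistent} if it never reaches $\infty$ or $\odot$.

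\begin{proof}[Proof of Theorem~\ref{thm:collatz}]
By Proposition~\ref{prop:standard} we have $\phi(T_\infty^\ell)=T_\infty^{\ell\lambda}$ with $\ell\lambda\in\N$, and so
\begin{equation}\label{eq:equiv}
\mu(x+2\ell)=\mu(x)+2\ell\lambda ,
\end{equation}
where translations fix $\infty$ and $\odot$. By Theorem~\ref{thm:attractor} there is $Q\in\N$ such that every persistent orbit eventually stays in $X=\{x\in\Q:q(x)\le Q\}$. Put $L=Q!$, and define $F(k)=L\mu(k/L)$ for all $k\in\Z$ such that both $k/L$ and $\mu(k/L)$ lie in $X$. The set $X$ is invariant under integer translations. So \eqref{eq:equiv} shows that $F$ is a Collatz-type map with multiplier $\lambda$ and period $2\ell L$. It has the required properties.
\end{proof}

\begin{cor}\label{cor:cases}
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose $\lambda=1$. Then $f$ commutes with $T_\infty^\ell$ up to isotopy. For every persistent orbit there are $p\in\N$ and $s\in2\Z$ with $x_{n+p}=x_n+s$ for all large $n$. The map $f$ has a finite global curve attractor if and only if there is no persistent orbit.
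\item Suppose $\lambda>1$. Then there are only finitely many periodic slopes. Every persistent orbit is either eventually periodic or satisfies $x_n=\xi\lambda^n+O(1)$ with $\xi\ne0$. The map $f$ has a finite global curve attractor if and only if the second case does not occur.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The first statement says that $\phi(T_\infty^\ell)=T_\infty^\ell$. The second follows from \eqref{eq:equiv}, because $X$ is finite modulo $2\ell$. If $s\ne0$, the orbit wanders. If $s=0$, its translates by multiples of $2\ell$ give infinitely many periodic slopes.

(ii) By \eqref{eq:equiv} there is $b$ such that $|\mu(x)-\lambda x|\le b$ whenever $x,\mu(x)\in X$. So for a persistent orbit the limit $\xi=\lim x_n/\lambda^n$ exists, and $|x_n-\xi\lambda^n|\le b/(\lambda-1)$ for large $n$. If $\xi=0$, the orbit eventually stays in the finite set $\{x\in X:|x|\le b/(\lambda-1)\}$.
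\end{proof}

\section{Realizing Collatz-type maps by stacking}\label{sec:stack}

\subsection{The general construction}
For $m\in\N$ consider the annulus $(\R/2m\Z)\times[0,1]$ with its natural projection $\pi$ to $\PP$. A \emph{block} is an interval $[u-v,u+v]$ in one of its two boundary circles, where $u\in\Z$ and $v\in\N$. To \emph{fold} the block means to identify $u-t$ with $u+t$ for $0\le t\le v$.

Subdivide both boundary circles into blocks. In each circle declare one block of length $2$ to be \emph{open}, and fold all the others. We call the result a \emph{lane}. It is a closed annulus, and each of its boundary circles is an open block with the two endpoints identified. Each boundary circle contains one point with an even and one with an odd integer coordinate, which we call its \emph{even} and its \emph{odd vertex}. The map $\pi$ descends to the lane.

Let $Z_1,\dots,Z_n$ be lanes with the same $m$. Glue the top of $Z_1$ to the top of $Z_2$, the bottom of $Z_2$ to the bottom of $Z_3$, and so on, each time by the direction-reversing isometry between the two open blocks. We require that the centers of these two blocks have the same parity, so that the gluing is compatible with $\pi$. Finally, fold the two remaining open blocks to arcs $a'\subset Z_1$ and $c'\subset Z_n$.

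We obtain an oriented sphere $\Sigma$. The map $\pi\colon\Sigma\to\PP$ is an orientation-preserving local homeomorphism away from the finite set $\pi^{-1}(V)$, so it is a branched covering of degree $nm$. Choose an orientation-preserving homeomorphism $\Phi\colon\Sigma\to\PP$ that sends $a'$ to $a$, $c'$ to $c$, and their even endpoints to $A$ and $D$. We call the admissible map $g=\pi\circ\Phi^{-1}$ a \emph{stack} of the lanes. The pullbacks of $\alpha$ are the core curves of the lanes, and so
\begin{equation}\label{eq:stackalpha}
\mu_g(\infty)=\infty,\qquad\delta_g(\infty)=n/m .
\end{equation}
In the following we identify $\Sigma$ with $\PP$ by $\Phi$. In all our lanes the open bottom block is $[0,2]$.

\begin{lemma}\label{lem:strands}
Let $g$ be a stack and $x\in\Q$. Then $q(\mu_g(x))\le q(x)$. The inequality is strict if, in some lane, the interval $(x,x+2)$ contains the center of a folded top block.
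\end{lemma}

\begin{proof}
Let $q=q(x)$ and let $Z$ be a lane. By \eqref{eq:segments}, the set $\pi^{-1}(\gamma_x)\cap Z$ consists of disjoint arcs and Jordan curves, and it meets each boundary circle of $Z$ in $2q$ points. Let $\nu\le2q$ be the number of arcs that join the two boundary circles.

Consider an essential pullback $\widetilde\gamma$ of $\gamma_x$. If $\widetilde\gamma\subset Z$, it is isotopic to $\alpha$. Otherwise some core curve of $Z$ meets each crossing arc of $\widetilde\gamma\cap Z$ once and avoids its other arcs. In both cases $2q(\mu_g(x))=\ins(\widetilde\gamma,\alpha)\le\nu$.

The $2q$ segments that start in the open bottom block end in $(x,x+2)$. If the center $u$ of a folded block lies in this interval, then two of them end at $u\pm1/(2q)$. They form an arc that returns to the bottom, and so $\nu\le2q-2$.
\end{proof}

To compute $\mu_g(2k)$ we use the arcs $\xi_k=[(0,0),(2k,1)]$ and $\xi_k'=[(1,0),(2k+1,1)]$ in $\PP$, which are separated by $\gamma_{2k}$. An \emph{even arc} of a lane is a lift of $\xi_k$ that joins the even vertices of its two boundary circles. An \emph{odd path} of a lane is a path in $\pi^{-1}(\xi_k')$ that joins the two odd vertices.

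\begin{lemma}\label{lem:arcs}
Suppose that for some $k\in\Z$ every lane of a stack $g$ contains an even arc. Then their concatenation $\eta$ is isotopic to $\xi_w$ for some $w\in\Z$, and $\mu_g(2k)\in\{2w,\odot\}$. If every lane also contains an odd path, then $\mu_g(2k)=2w$.
\end{lemma}

\begin{proof}
The arc $\eta$ joins $A$ and $D$, and its interior lies in the annulus $\PP\setminus(a\cup c)$. So it is isotopic to some $\xi_w$. It is disjoint from all pullbacks of $\gamma_{2k}$, and hence an essential pullback must have slope $2w$.

The odd paths combine to a path $\eta'$ from $B$ to $C$. The set $\pi^{-1}(\gamma_{2k})$ is a finite disjoint union of Jordan curves in a sphere, and it separates $\eta$ from $\eta'$. So one of its components does, and this component is essential.
\end{proof}

The number $w$ is additive over the lanes. If the even arc in one lane is changed, up to homotopy, by a turn in the direction of increasing $s$, then $w$ increases by $1$. This is also true for the lanes that lie upside down in the stack, because the handedness of a Dehn twist depends only on the orientation of the surface.

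\subsection{Monotone maps}
We say that an admissible map $g$ \emph{represents} a Collatz-type map $F$ with multiplier $\lambda$ if
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $\mu_g(\infty)=\infty$ and $\delta_g(\infty)=\lambda$;
\item $\mu_g(2k)=2F(k)$ for $k\in\dom F$, and $\mu_g(2k)=\odot$ for all other $k\in\Z$;
\item $q(\mu_g(x))\le q(x)$ for all $x\in\Q$.
\end{enumerate}
By \eqref{eq:compose}, if $g_1$ and $g_2$ represent $F_1$ and $F_2$, then $g_1\circ g_2$ represents $F_2\circ F_1$. Powers of the Dehn twist about $\alpha$ represent the translations of $\Z$.

\begin{prop}\label{prop:monotone}
Let $G\colon\Z\to\Z$ be a non-decreasing Collatz-type map with multiplier $\lambda$ and period $N$, and let $\Omega=\Omega+N\subset\Z$. Assume that $\lambda\ge1$ or $\Omega=\Z$. Then $G|\Omega$ is represented by a stack $g$ of degree $16\lambda N^2$ with at least four lanes. Moreover:
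\begin{enumerate}[label=\textup{(\roman*)}]
\item $q(\mu_g(x))<q(x)$ for all $x\in\Q\setminus2\Z$;
\item all four points of $V$ are critical values of $g$. Some preimage of $A$ has local degree at least $4$, while all preimages of $B$ have local degree at most $2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=4N$. For $r\in\Z/m\Z$ let $Z(r)$ be the lane with bottom blocks $[2i,2i+2]$ and top blocks $[2i-1,2i+1]$, $i\in\Z/m\Z$, where $[0,2]$ and $[2r-1,2r+1]$ are open. If $r\ne u,u+1$, let $Z(r,u)$ be the variant in which the top blocks centered at $2u$ and $2u+2$ are replaced by the single folded block $[2u-1,2u+3]$.

For each $r\in\Z/m\Z$ take $G(r)-G(r-1)$ copies of $Z(r)$. These $n=4\lambda N$ lanes can be grouped into $\lambda N$ \emph{families} of the form $\{Z(r+jN):j=0,1,2,3\}$. To each residue class $u+N\Z$ outside $\Omega$ we assign its own family; there are enough of them if $\lambda\ge1$. We label this family so that $r\ne u,u+1$ modulo $m$, and replace its lanes by $Z(r+jN,u+jN)$. Let $g$ be a stack of the resulting lanes. Then (R1) and (R3) hold by \eqref{eq:stackalpha} and Lemma~\ref{lem:strands}.

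We verify (R2). In a lane with parameter $r$, all even integers on the bottom are identified with the even vertex. So the segment $\eta_k$ from $(2r-2k,0)$ to $(2r,1)$ is an even arc for every $k$. It is homotopic to the bottom block $[2r-2k,2r-2k+2]$ followed by $\eta_{k-1}$. This block is a null-homotopic loop in the lane, unless it is open. In that case, which occurs for $k\equiv r$ modulo $m$, it is one positive turn. So the numbers $w(k)$ provided by Lemma~\ref{lem:arcs} satisfy
\[
w(k)-w(k-1)=G(k)-G(k-1).
\]
After composing $\Phi$ with a power of the Dehn twist about $\alpha$, we have $w=G$.

On the top of a lane, all odd integers are identified with the odd vertex, except for $2u+1$ in $Z(r,u)$. If $k\in\Omega$, the segment from $(1,0)$ to $(2k+1,1)$ is therefore an odd path in every lane, and $\mu_g(2k)=2G(k)$. If $k\notin\Omega$, some lane has a folded top block centered at $2k+1$. Then $q(\mu_g(2k))=0$ by Lemma~\ref{lem:strands}, and so $\mu_g(2k)=\odot$ by Lemma~\ref{lem:arcs}.

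(i) If $x\notin2\Z$, then $(x,x+2)$ contains an even integer $2i$. Fix a family. In its $j$-th lane, $2i$ is the center of a folded top block unless $i$ is congruent modulo $m$ to $r+jN$ or, for a modified family, to $u+jN$ or $u+1+jN$. Each of these congruences holds for at most one of the four values of $j$. So Lemma~\ref{lem:strands} gives the strict inequality.

(ii) The even bottom vertex of a lane is mapped to $A$ with local degree at least $m\ge4$. The odd top vertex is mapped to $C$ with local degree at least $m-1$. The even vertex shared by $Z_1$ and $Z_2$ is a critical point over $D$. The preimages of $B$ are the centers of the bottom blocks. They have local degree $2$ where two lanes are glued, as $Z_2$ and $Z_3$ are, and local degree $1$ otherwise.
\end{proof}

\subsection{Arbitrary maps}
One more lane suffices to remove the monotonicity assumption.

\begin{lemma}\label{lem:W}
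The map $W\colon\Z\to\Z$ given by $W(0)=0$, $W(1)=1$, $W(2)=0$, and $W(k+3)=W(k)+1$ is represented by a stack with one lane.
\end{lemma}

\begin{proof}
Let $m=3$. On both boundary circles let $[0,2]$ be open and fold $[2,6]$, so that $0\sim2$ and $3\sim5$. For $k=0,1,2$ we have the even arcs
\[
[(0,0),(0,1)],\qquad[(0,0),(2,1)],\qquad[(2,0),(6,1)] .
\]
The second differs from the first by the open top block, which is one positive turn. The third is homotopic to the open bottom block traversed backwards, followed by the first arc and by the whole top circle. So it is homotopic to the first. Replacing $k$ by $k+3$ adds one positive turn. Thus $w=W$ for a suitable choice of $\Phi$.

The lifts of $\xi_k'$ join $(s,0)$ to $(s+2k,1)$ for $s=1,3,5$. If $3$ divides $k$, the first of them is an odd path. Otherwise the three lifts together form a path from $(1,0)$ to $(1,1)$, because $3\sim5$ on both circles. The statement follows from \eqref{eq:stackalpha} and Lemmas~\ref{lem:strands} and~\ref{lem:arcs}.
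\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Choose a period $N\ge2$ of $F$. Define the non-decreasing map $G_1$ by $G_1(0)=1$, $G_1(1)=2$, $G_1(k)=3k$ for $2\le k<N$, and $G_1(k+N)=G_1(k)+3N$. Then $W\circ G_1$ interchanges $jN$ and $jN+1$ for each $j\in\Z$ and fixes all other integers. This permutation and the translations generate the group of all bijections of $\Z$ that commute with $k\mapsto k+N$ (the extended affine symmetric group). So by Proposition~\ref{prop:monotone} and Lemma~\ref{lem:W}, each such bijection is represented by a composition of stacks and Dehn twists.

Extend $F$ to a Collatz-type map $\overline F\colon\Z\to\Z$ with the same multiplier and period. Order the integers $k$ lexicographically by the pairs $(\overline F(k),k)$, and let $\beta$ be an isomorphism from this ordered set onto $(\Z,<)$. The translation $k\mapsto k+N$ preserves the new order, moves every point up, and has $N$ orbits. Hence $\beta(k+N)=\beta(k)+N$. Now $G=\overline F\circ\beta^{-1}$ is a non-decreasing Collatz-type map, and
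\[
F=G\circ\beta\circ(\mathrm{id}|\dom F).
\]
So $F$ is represented by a composition $f=g_1\circ\dots\circ g_s$ of stacks and Dehn twists, where $g_1$ is the stack that Proposition~\ref{prop:monotone} provides for $\mathrm{id}|\dom F$.

By Proposition~\ref{prop:monotone}~(ii), $f$ is a Thurston map with $P_f=V$ whose ramification function is at least $4$ at $A$. So its orbifold is hyperbolic. Statements (i) and (ii) of the theorem are (R1) and (R2). By Proposition~\ref{prop:monotone}~(i) and (R3) we have $q(\mu_f(x))<q(x)$ for $x\in\Q\setminus2\Z$, which gives (iii).

If $\lambda\ge1$, then $\alpha$ is an obstruction. If $\lambda<1$, an obstruction would have to be a curve $\gamma_{2k}$ with $F(k)=k$. Under each of our stacks, an essential pullback of a curve of even integer slope crosses every lane twice, and so it uses both crossing arcs that the lane can contain. Thus there is at most one such pullback, and its degree is at least the number of lanes. By \eqref{eq:compose} we get $\delta_f(2k)\le1/4$. So $f$ has no obstruction, and it is realized by Thurston's theorem.
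\end{proof}

\section{Applications and further discussion}\label{sec:further}

If $F$ is the restriction of a non-decreasing map and $\lambda\ge1$, then the single stack from Proposition~\ref{prop:monotone} already has all the properties in Theorem~\ref{thm:universal}. We use this in the next two proofs.

\subsection{Mahler's problem}

\begin{proof}[Proof of Corollary~\ref{cor:mahler}]
Apply Proposition~\ref{prop:monotone} with $G(k)=\lceil3k/2\rceil$, $N=4$, and $\Omega=\Z\setminus(3+4\Z)$. The stack has degree $16\cdot\frac32\cdot4^2=384$. The map $G$ fixes $0\in\Omega$ and $-1\notin\Omega$, and all its other orbits are unbounded. So the stack has a finite global curve attractor precisely if every non-zero orbit leaves $\Omega$.

The rest is Mahler's observation \cite{Ma}. Let $\xi$ be a $Z$-number and write $\xi(3/2)^n=k_n+\epsilon_n$ with $k_n\in\Z$ and $0\le\epsilon_n<1/2$. If $k_n$ is even, then $k_{n+1}=3k_n/2$. If $k_n$ is odd, then necessarily $\epsilon_n\ge1/3$, $k_{n+1}=(3k_n+1)/2$, and $\epsilon_{n+1}<1/4$. In this case $k_{n+1}$ must be even, and so $k_n\equiv1$ modulo $4$. Thus $(k_n)$ is an unbounded orbit of $G$ in $\Omega$.
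\end{proof}

\subsection{Maps without symmetries}

\begin{proof}[Proof of Corollary~\ref{cor:pilgrim}]
If $f$ is realized, it has a finite global curve attractor by \cite{BDP}. If $f$ is obstructed and has trivial centralizer, then $\lambda>1$ by Corollary~\ref{cor:cases}~(i). So it has finitely many periodic curves by Corollary~\ref{cor:cases}~(ii).

Now let $f$ be the stack of degree $32$ for $G(k)=2k$, $N=1$, and $\Omega=\Z$. Then $\gamma_2$ wanders. Suppose that a mapping class $h$ commutes with $f$. The number of lanes is even, so $f(V)=\{A,B\}$, and $h$ preserves this set. It fixes both points by Proposition~\ref{prop:monotone}~(ii). It also preserves the unique obstruction $\alpha$. Hence $h$ is a power of the half twist that interchanges $C$ and $D$, and it acts on slopes by $x\mapsto x+t$ with $t\in\Z$. Since $h^2$ commutes with $\mu_f$, we get $4t=\mu_f(2t)=\mu_f(0)+2t=2t$. So $t=0$ and $h$ is trivial.
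\end{proof}

\subsection{Attractors of rational maps}
For $\lambda<1$, Theorem~\ref{thm:universal} shows that the finite attractors of \cite{BDP} can contain cycles of any prescribed lengths. Let $\beta$ be a permutation of $\{1,\dots,s\}$, and define $F(k+2sj)=\beta(k)+sj$ for $1\le k\le s$ and $j\in\Z$. This is a Collatz-type map with multiplier $1/2$. It halves $j$ if $j$ is even, and it leaves its domain if $j$ is odd. So we obtain a rational map with four postcritical points whose periodic essential curves are $\alpha$ and $s$ further curves, which are permuted according to $\beta$.

\subsection{Effectivity}
The number $n_0$ in the proof of Theorem~\ref{thm:attractor} comes from an argument by contradiction, and we have no explicit bound for it in terms of $\deg f$. Such a bound would give an algorithm that computes the map $F$ in Theorem~\ref{thm:collatz}. By Corollary~\ref{cor:mahler}, even complete knowledge of $F$ can leave the existence of a finite attractor as a hard arithmetic question.

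\end{document}
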